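\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{problem}[subsection]{Problem}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathscr{H}^1}
\newcommand{\AL}{\mathscr{A}_L}
\newcommand{\ML}{\mathscr{M}_L}
\newcommand{\NL}{\mathscr{N}_L}
\newcommand{\EE}{\mathcal{E}_f}
\newcommand{\EEbar}{\overline{\mathcal{E}}_f}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ob}{\overline\Omega}
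\newcommand{\nt}{\nabla_{\!\tau}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[Integer multiplicity of optimal reinforcing networks]
{Integer multiplicity of optimal reinforcing networks for elastic membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stiffest reinforcement of an elastic membrane by a connected set
of length at most $L$. Alberti, Buttazzo, Guarino Lo Bianco and Oudet obtained
an optimal network by allowing a real multiplicity, and asked whether their
enlarged problem is the relaxation of the original one. We show that it is
not, and we compute the relaxation. We then prove that, for every nonzero
load, all limits of maximizing sequences are optimal networks with bounded
\emph{integer} multiplicity. Every positive integer can occur, so the original
problem may have no solution. For the uniformly loaded disc and large $L$,
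real multiplicities overestimate the optimal energy by an amount of exact
order $L^{-5/3}$.
\end{abstract}

\maketitle

\section{Introduction}

An elastic membrane occupies a bounded Lipschitz domain $\Omega\subset\R^2$,
is held along $\bd\Omega$, and carries a load $f$, which is a finite signed
measure on $\Omega$. If a material with stiffness $m>0$ is laid on it
according to a positive measure $\mu$ on $\Ob$, the energy at equilibrium is
\[
\EE(\mu):=\inf\big\{E_f(\mu,u)\colon u\in C^\infty_c(\Omega)\big\},
\]
where
\[
E_f(\mu,u):=\frac12\int_\Omega|\nabla u|^2\,dx
+\frac m2\int_\Omega|\nabla u|^2\,d\mu-\int_\Omega u\,df .
\]
By a \emph{network} we mean a nonempty compact connected set $S\subset\Ob$
with finite length $\HH(S)$. We write $\HH_S$ for the restriction of $\HH$ to
$S$, and $\EE(S)$ for $\EE(\HH_S)$. Given $L>0$, let $\AL$ be the class of
networks with length at most $L$. The optimal reinforcement problem is
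\begin{equation}\label{original}
V(L):=\sup\big\{\EE(S)\colon S\in\AL\big\}.
\end{equation}

\subsection{Networks with real multiplicity}
Problem \eqref{original} was introduced by Alberti, Buttazzo, Guarino Lo
Bianco and Oudet \cite{abgo}. Since length may concentrate along a maximizing
sequence, they replaced $\AL$ by its weak* closure $\ML$ in the space of
measures, and considered
\begin{equation}\label{real}
V^*(L):=\max\big\{\EE(\mu)\colon\mu\in\ML\big\}.
\end{equation}
Their main result \cite[Theorems 2.2 and 2.6]{abgo} is that \eqref{real} has a
solution $\theta\HH_S$ of mass $L$, with $S$ a network and $\theta\ge1$ a
real-valued integrable function. All solutions have this form if
$f\in L^p(\Omega)$, $p>1$, and the support of $f$ is $\Ob$.

This result does not say whether such solutions have anything to do with
problem \eqref{original}. It is left open in \cite[Problem 6.2 and Remark
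6.3]{abgo} whether \eqref{real} is the relaxation of \eqref{original}, and
even whether $V(L)=V^*(L)$. The boundedness of $\theta$ is asked in
\cite[Problem 6.5(b)]{abgo}. To our knowledge these questions have not been
answered since.

\subsection{Networks with integer multiplicity}
The following picture explains our results. A set close to a segment crosses
each transversal line an integer number of times. To imitate the multiplicity
$3/2$ it can alternate one strand and two parallel strands, and the resulting
stiffness is the harmonic mean $4/3$. This computation appears in
\cite[Remark 6.1]{abgo}, where it shows that one particular sequence of
measures loses energy in the limit. We prove that no sequence of sets does
better.

More precisely, the relaxation of \eqref{original} is obtained by replacing
$\theta$ with $g(\theta)$, where $1/g$ is the piecewise affine interpolation
of $1/t$ at the integers (Theorem~\ref{threlax}). The relaxed energy is never
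maximized by a fractional multiplicity, and this leads to our main result
(Theorem~\ref{thmain}): for every $f\ne0$, the limits of the maximizing
sequences of \eqref{original} are exactly the solutions of
\begin{equation}\label{integer}
\max\big\{\EE(\mu)\colon\mu\in\NL\big\},
\end{equation}
where
\[
\NL:=\Big\{\theta\HH_S\colon S\text{ a network},\
\theta:S\to\{1,2,\dots\},\ \textstyle\int_S\theta\,d\HH\le L\Big\}.
\]
These solutions exist, their energy is $V(L)$, and their multiplicity is
bounded. For general loads one cannot go further and obtain multiplicity one
(Example~\ref{example}).

\subsection{The Lavrentiev gap}
The values $V(L)$ and $V^*(L)$ are negative, and their ratio lies between $1$
and $9/8$, both bounds being optimal. A gap occurs even for the simplest data.
If $\Omega$ is the unit disc and $f=1$, as in the simulations of \cite{abgo},
then $V^*(L)-V(L)$ is comparable to $L^{-5/3}$ for all large $L$
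(Theorem~\ref{thdisc}).

\subsection{Final remarks}
(i)~In \cite{abgo} the sets in $\AL$ are contained in $\Omega$, while we let
them touch $\bd\Omega$. This changes neither $V(L)$ nor the relaxation when
$f\in L^p(\Omega)$ with $p>1$ (Theorem~\ref{threlax}), and it does not affect
the conclusions of Example~\ref{example}.

\smallskip
(ii)~Buttazzo and Maiale \cite{buma} carried the approach of \cite{abgo} over
to the first eigenvalue. The problem without the connectedness constraint is
treated in \cite{bov}, and the one with a Dirichlet condition on $S$ in
\cite{clls}. For Dirichlet energies on networks see \cite{bbs,bdlz}. In
\cite{cdm} a Wasserstein approximation problem on connected sets is also
relaxed to measures; there the data term is weakly* continuous, so the
effect described above does not arise.

\smallskip
(iii)~We use several known tools. The formulation by fluxes goes back to
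Beckmann \cite{beck}, and Proposition~\ref{upper} follows the blow-up method
of Fonseca and M\"uller \cite{fomu}. Certifying optimality by a $1$-Lipschitz
function, as in Example~\ref{example}, is the basic device of mass
optimization \cite{bobu,bov}. Shortening a continuum inside a small disc, as
in Lemma~\ref{interior}, is familiar from \cite{bust}.

\subsection*{Structure of the paper}
The relaxation and existence theorems are stated in Section~\ref{sstate} and
proved in Section~\ref{sproofs}. Section~\ref{sdisc} deals with the disc.
Section~\ref{sopen} collects two complements and the questions we could not
settle.

\section{Existence of solutions with integer multiplicity}\label{sstate}

We denote by $\|f\|$ the total variation of $f$. Measures always converge in
the weak* sense. On a network, ``a.e.'' and $L^p(S)$ refer to $\HH$. The letter
$C$ stands for constants that may change from line to line.

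\smallskip
\emph{We assume throughout that $f\ne0$ and $V(L)>-\infty$.}
The second condition is automatic if $f\in L^p(\Omega)$ with $p>1$.

\subsection{Basic properties of networks}\label{networks}
The following facts are classical, see \cite[Chapter 3]{falc}, \cite{alot} and
\cite[Chapter 2]{afp}. Any two points of a network $S$ are joined by a shortest
path in $S$. Up to a null set, $S$ is a countable union of simple rectifiable
arcs, and is covered by countably many curves of class $C^1$. We denote by
$\tau$ a Borel unit tangent field to $S$. A Lipschitz function $h$ has a
derivative $\bd_\tau h$ a.e.\ on $S$, we set $\nt h:=(\bd_\tau h)\tau$, and
for every bounded Borel function $w$ the area formula reads
\begin{equation}\label{area}
\int_S w\,|\bd_\tau h|\,d\HH=\int_\R\ \sum_{x\in S,\ h(x)=s}w(x)\,ds .
\end{equation}
In particular $\bd_\tau\psi(h)=\psi'(h)\,\bd_\tau h$ a.e.\ on $S$ for every
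Lipschitz $\psi:\R\to\R$ and every bounded Borel representative of $\psi'$.

\subsection{The class $\ML$}
This class consists of the measures $\mu$ with $\mu(\Ob)\le L$ that are
concentrated on some network $S$ and satisfy $\mu\ge\HH_S$
\cite[Proposition 2.1]{abgo}. We always write them as
\[
\mu=\theta\HH_S+\mu^s,
\]
with $\theta\ge1$ and $\mu^s$ singular with respect to $\HH_S$, and we set
\[
E^*_f(\mu,u):=\frac12\int_\Omega|\nabla u|^2\,dx
+\frac m2\int_S|\nt u|^2\,\theta\,d\HH-\int_\Omega u\,df .
\]
We need two results from \cite{abgo}. The first is that $\ML$ is weakly*
compact \cite[Propositions 2.1 and 3.2]{abgo}. The second
\cite[Theorem 2.5]{abgo} is that
\begin{equation}\label{tangential}
\EE(\mu)=\inf\big\{E^*_f(\mu,u)\colon u\in C^\infty_c(\Omega)\big\}
\quad\text{for every }\mu\in\ML .
\end{equation}

\subsection{The functional $\EEbar$}
Let $r:[0,\infty)\to(0,2]$ be affine between consecutive integers, with
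$r(0)=2$ and $r(k)=1/k$ for $k=1,2,\dots$ This function is convex and strictly
decreasing. For $t\ge1$ we set $g(t):=1/r(t)$, that is,
\[
g(t)=\frac{k(k+1)}{2k+1-t}\quad\text{for }k\le t\le k+1 .
\]
Thus $\max\{1,\frac89t\}\le g(t)\le t$, and $g(t)=t$ exactly when $t$ is an
integer. We define
\[
\EEbar(\mu):=\EE\big(g(\theta)\HH_S\big)
\quad\text{for }\mu=\theta\HH_S+\mu^s\in\ML .
\]
This functional agrees with $\EE$ on $\NL$, and it is the relaxed energy:

\begin{theorem}\label{threlax}
Let $\mu\in\ML$.
\begin{itemize}
\item[\rm(i)] If $S_n\in\AL$ and $\HH_{S_n}\to\mu$, then
$\limsup_n\EE(S_n)\le\EEbar(\mu)$.
\item[\rm(ii)] There exist $S_n\in\AL$ such that $\HH_{S_n}\to\mu$ and
$\EE(S_n)\to\EEbar(\mu)$.
\end{itemize}
If $f\in L^p(\Omega)$ for some $p>1$, or if the support of $\mu$ lies in
$\Omega$, the sets in {\rm(ii)} can be taken inside $\Omega$.
\end{theorem}

Our main result is the following.

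\begin{theorem}\label{thmain}
Problem \eqref{integer} has a solution, and
\[
V(L)=\max_{\mu\in\ML}\EEbar(\mu)=\max_{\mu\in\NL}\EE(\mu).
\]
For $\mu\in\ML$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\mu$ is the limit of $\HH_{S_n}$ for a maximizing sequence
$(S_n)$ of problem \eqref{original};
\item[\rm(b)] $\mu$ maximizes $\EEbar$ on $\ML$;
\item[\rm(c)] $\mu$ belongs to $\NL$ and solves problem \eqref{integer}.
\end{itemize}
Every such $\mu$ has mass $L$ and essentially bounded multiplicity.
\end{theorem}

Part of the proof applies to problem \eqref{real} as well. It removes the
assumptions on the summability and the support of $f$ from the second part of
\cite[Theorem 2.6]{abgo}, and gives the boundedness asked in
\cite[Problem 6.5(b)]{abgo}.

\begin{proposition}\label{propreal}
Every solution of problem \eqref{real} has mass $L$ and is of the form
$\theta\HH_S$ with $\theta\in L^\infty(S)$. Moreover
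\begin{equation}\label{ratio}
\tfrac98\,V^*(L)\le V(L)\le V^*(L),
\end{equation}
and $V(L)=V^*(L)$ if and only if problem \eqref{real} has a solution in $\NL$.
\end{proposition}

\begin{example}\label{example}
Assume $0\in\Omega$. Take a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ near
$0$, with $-1\le\rho\chi'(\rho)\le0$, and with support so small that
$u(x):=\chi(|x|)\,x_1$ belongs to $C^\infty_c(\Omega)$. Then $|\nabla u|\le1$,
and $\nabla u=e_1$ on the segment $I$ from $A:=0$ to $B:=\ell e_1$ if $\ell>0$
is small. Given a real number $t\ge1$, let
\[
f:=-\Delta u+mt\,(\delta_B-\delta_A),\qquad L:=t\ell,\qquad\mu_t:=t\HH_I .
\]
Note that $\EE(I)$ is finite. We claim that \emph{$\mu_t$ is the only solution
of problem \eqref{real}}.

Indeed, $u$ satisfies the Euler--Lagrange equation of $E_f(\mu_t,\cdot)$, so
for every $\mu\in\ML$
\[
\EE(\mu)\le E_f(\mu,u)\le E_f(\mu_t,u)=\EE(\mu_t).
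\]
If equality holds, then $u$ minimizes $E_f(\mu,\cdot)$, which gives
\[
\int\nabla u\cdot\nabla\phi\,d\mu=t\big(\phi(B)-\phi(A)\big)
=\int\bd_1\phi\,d\mu_t .
\]
This holds for all $\phi\in C^\infty(\R^2)$, because $u$ has compact support in
$\Omega$. The choice $\phi=x_1$ yields $\int\bd_1u\,d\mu=L$, hence
$\nabla u=e_1$ $\mu$-a.e. Since every smooth function has the form
$\bd_1\phi$, we get $\mu=\mu_t$.

Proposition~\ref{propreal} and Theorem~\ref{thmain} now give two cases.
\begin{itemize}
\item If $t$ is not an integer, then $V(L)<V^*(L)$.
\item If $t$ is an integer, every maximizing sequence of \eqref{original}
converges to the segment $I$ with multiplicity $t$. For $t\ge2$, problem
\eqref{original} has no solution.
\end{itemize}
\end{example}

\section{Proofs of the statements in Section~\ref{sstate}}\label{sproofs}

\subsection{Fluxes}
A \emph{flux} on a network $S$ is a pair $(\sigma,J)$, with
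$\sigma\in L^2(\Omega;\R^2)$ and $J\in L^1(S;\R^2)$ tangent to $S$, such that
\begin{equation}\label{flux}
\int_\Omega\sigma\cdot\nabla\phi\,dx+\int_SJ\cdot\nt\phi\,d\HH
=\int_\Omega\phi\,df
\end{equation}
for all $\phi\in C^\infty_c(\Omega)$. Its cost for a multiplicity $\theta$ is
\[
\CC(\sigma,J;\theta):=\frac12\int_\Omega|\sigma|^2\,dx
+\frac1{2m}\int_S\frac{|J|^2}{\theta}\,d\HH .
\]
Identity \eqref{flux} extends to the space $\Lip_0(\Omega)$ of Lipschitz
functions on $\R^2$ that vanish outside $\Omega$. Indeed, such a $\phi$ is a
uniform limit of $\phi_k\in C^\infty_c(\Omega)$ with equibounded gradients. Then
$\nabla\phi_k\to\nabla\phi$ weakly* in $L^\infty(\Omega)$ and, arguing arc by
arc, $\nt\phi_k\to\nt\phi$ weakly* in $L^\infty(S)$.

\begin{lemma}\label{duality}
Let $\mu\in\ML$. Then $-\EE(\mu)$ is the infimum of $\CC(\sigma,J;\theta)$ over
all fluxes on $S$. If it is finite, it is attained by a unique flux, called
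optimal, and
\begin{itemize}
\item[\rm(i)] there exist $u_k\in C^\infty_c(\Omega)$ with
$\nabla u_k\to\sigma$ in $L^2(\Omega)$ and $\nt u_k\to J/(m\theta)$ in
$L^2(S)$; in particular $J=0$ a.e.\ on $S\cap\bd\Omega$;
\item[\rm(ii)] $|J|\le\|f\|$ a.e.\ on $S$;
\item[\rm(iii)] $\EE(\mu)\le E^*_f(\mu,\phi)$ for every
$\phi\in\Lip_0(\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the Hilbert space of pairs $z=(\sigma,\xi)$, with $\xi$ tangent to $S$
and
\[
\|z\|^2:=\int_\Omega|\sigma|^2\,dx+m\int_S|\xi|^2\,\theta\,d\HH<\infty,
\]
and set $Du:=(\nabla u,\nt u)$. Then
$E^*_f(\mu,u)=\frac12\|Du\|^2-\int u\,df$. Through $J=m\theta\xi$, the fluxes
with finite cost correspond to those $z$ for which
$\langle z,Du\rangle=\int u\,df$ for all $u\in C^\infty_c(\Omega)$, and the cost
is $\frac12\|z\|^2$. By \eqref{tangential}, $\EE(\mu)$ is finite exactly when
the functional $Du\mapsto\int u\,df$ is bounded, that is, when such a $z$
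exists. In this case Riesz's theorem shows that the $z$ of least norm is unique,
satisfies $\EE(\mu)=-\frac12\|z\|^2$, and is the limit of a sequence $Du_k$.
This proves the first claim and (i). Statement (iii) follows from \eqref{flux}
and Young's inequality.

To prove (ii), let $K\subset S$ be compact. By \eqref{area} the compact set
$u_k(K)$ has measure at most $\int_K|\nt u_k|\,d\HH$. Hence there is a smooth
$T_k:\R\to\R$ with $T_k(0)=0$, $0\le T_k'\le1$, $T_k'=1$ on $u_k(K)$, and
$|T_k|\le\int_K|\nt u_k|\,d\HH+1/k$. Testing \eqref{flux} with $T_k(u_k)$ we get
\[
\|f\|\sup|T_k|\ge\langle z,T_k'(u_k)Du_k\rangle
\ge\int_K|J|\,|\xi|\,d\HH-\|z\|\,\|Du_k-z\| .
\]
In the limit, $\int_K|J|\,|\xi|\,d\HH\le\|f\|\int_K|\xi|\,d\HH$. Since $K$ is
arbitrary and $J=0$ where $\xi=0$, statement (ii) follows.
\end{proof}

\begin{proposition}\label{upper}
If $S_n\in\AL$ and $\mu_n:=\HH_{S_n}\to\mu$, then
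$\limsup_n\EE(S_n)\le\EEbar(\mu)$.
\end{proposition}

\begin{proof}
We may assume that $\EE(S_n)$ has a finite limit. Let $(\sigma_n,J_n)$ be the
optimal flux of $\mu_n$, and let $\tau_n$ be a unit tangent field to $S_n$.

\smallskip
\emph{Step 1. Limit of the fluxes.}
Along a subsequence, $\sigma_n\to\sigma$ weakly in $L^2$, and the measures
$|\sigma_n|^2dx$ and $\lambda_n:=|J_n|^2\mu_n$ converge to some $\kappa$ and
$\lambda$. Thus
\begin{equation}\label{limcost}
\frac12\int_\Omega|\sigma|^2\,dx+\frac1{2m}\lambda(\Ob)\le-\lim_n\EE(S_n).
\end{equation}
For every continuous $\varphi$ we have
$\int|\varphi||J_n|\,d\mu_n\le C\|\varphi\|_{L^2(\mu_n)}$. Therefore, along a
further subsequence, $|J_n|\mu_n$ converges to a measure that is absolutely
continuous with respect to $\mu$, and $J_n\mu_n\to\xi\mu$ with
$\xi\in L^2(\mu;\R^2)$. From \eqref{flux} we obtain
\begin{equation}\label{limflux}
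\int_\Omega\sigma\cdot\nabla\phi\,dx+\int_\Omega\xi\cdot\nabla\phi\,d\mu
=\int_\Omega\phi\,df\quad\text{for all }\phi\in C^\infty_c(\Omega).
\end{equation}
Let $j:=\theta\,\xi\cdot\tau$ on $S$, and let $\omega$ be the density of
$\lambda$ with respect to $\HH_S$. In Steps 2--4 we prove that
\begin{equation}\label{key}
j^2\le g(\theta)\,\omega\quad\text{a.e.\ on }S\cap\Omega .
\end{equation}

\emph{Step 2. Choice of a point.}
Given $x_0\in S\cap\Omega$, take coordinates in which $x_0=0$ and
$\tau(x_0)=e_1$, and set $Q:=[-\rho,\rho]^2$ and
$Q':=Q\cap\{|x_2|\ge\rho/2\}$. By the rectifiability of $S$ and the
differentiation theorem for measures, for a.e.\ $x_0$ we have, as $\rho\to0$,
\begin{equation}\label{blowup}
\begin{gathered}
\frac{\mu(Q)}{2\rho}\to\theta(x_0),\qquad
\frac{\lambda(Q)}{2\rho}\to\omega(x_0),\qquad
\frac1{2\rho}\int_Q\xi\cdot e_1\,d\mu\to j(x_0),\\
\mu(Q')=o(\rho),\qquad\kappa(Q)+|f|(Q)\to0 .
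\end{gathered}
\end{equation}
The last condition only excludes the atoms of $\kappa$ and $f$. Fix such a
point. We consider small $\rho$, so that $Q\subset\Omega$, and we discard the
countably many values for which one of $\mu,\lambda,\kappa,\mu_n$ charges
$\bd Q$. For $n$ large we then have $t_n:=\mu_n(Q)/(2\rho)\le\theta(x_0)+1$.
The constants below do not depend on $\rho$ and $n$.

\smallskip
\emph{Step 3. Construction of a test function.}
For $|s|<\rho$ let $N_n(s)$ be the number of points of $S_n\cap Q$ with
$x_1=s$. By \eqref{area} the mean value of $N_n$ is at most $t_n$. Since $r$ is
convex and decreasing, the mean value $a_n$ of $r(N_n)$ is at least $r(t_n)$.
Hence $h_n:=r(N_n)/a_n$ has mean value $1$ and satisfies $0\le h_n\le C$. Now
$N\,r(N)^2\le r(N)$ for every \emph{integer} $N\ge0$, and so \eqref{area} gives
\begin{equation}\label{corrector}
\int_Qh_n(x_1)^2\,|\tau_n\cdot e_1|^2\,d\mu_n
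\le\int_{-\rho}^\rho h_n^2N_n\,ds\le\frac{2\rho}{a_n}\le\frac{2\rho}{r(t_n)} .
\end{equation}
Fix $\chi\in C^\infty_c(-1,1)$ with $\chi=1$ on $[-\frac12,\frac12]$, and set
\[
\phi_n(x):=\chi(x_2/\rho)\int_{-\rho}^{x_1}(h_n-1)\,ds\quad\text{on }Q,
\qquad\phi_n:=0\quad\text{elsewhere.}
\]
Then $\phi_n\in\Lip_0(\Omega)$, its Lipschitz constant is at most $C$, and
$|\phi_n|\le C\rho$.

\smallskip
\emph{Step 4. Proof of \eqref{key}.}
On $Q\setminus Q'$ we have $J_n\cdot\nt\phi_n=(h_n(x_1)-1)\,J_n\cdot e_1$
$\mu_n$-a.e. Testing \eqref{flux} with $\phi_n$ we therefore get
\[
\Big|\int_Q(h_n-1)\,J_n\cdot e_1\,d\mu_n\Big|
\le C\Big(\rho\,\|\sigma_n\|_{L^2(Q)}+\rho\,|f|(Q)
+\sqrt{\lambda_n(Q)\,\mu_n(Q')}\Big).
\]
By \eqref{blowup}, the upper limit in $n$ of the right-hand side is $o(\rho)$.
On the other hand $J_n$ is parallel to $\tau_n$, so \eqref{corrector} and the
Cauchy--Schwarz inequality give
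\[
\Big|\int_Qh_n\,J_n\cdot e_1\,d\mu_n\Big|^2
\le\frac{2\rho\,\lambda_n(Q)}{r(t_n)} .
\]
Letting $n\to\infty$ in these two estimates we find
\[
\Big|\int_Q\xi\cdot e_1\,d\mu\Big|
\le\bigg(\frac{2\rho\,\lambda(Q)}{r\big(\mu(Q)/(2\rho)\big)}\bigg)^{1/2}+o(\rho).
\]
We divide by $2\rho$ and use \eqref{blowup} to obtain \eqref{key} at $x_0$.

\smallskip
\emph{Step 5. Conclusion.}
Let $\tilde\mu:=g(\theta)\HH_S+\mu^s\in\ML$. By \eqref{tangential} we have
$\EE(\tilde\mu)=\EEbar(\mu)$, and this number is finite by \eqref{limflux},
because $\tilde\mu\ge\frac89\mu$. Let $(u_k)$ be a minimizing sequence for
$E_f(\tilde\mu,\cdot)$. Since
$\EE(\tilde\mu)\le E^*_f(\tilde\mu,u_k)\le E_f(\tilde\mu,u_k)$, the difference
of the last two terms tends to $0$, which implies
\[
\int|\nabla u_k|^2\,d\mu^s+\int_S|\nabla u_k-\nt u_k|^2\,\theta\,d\HH\to0 .
\]
Thus \eqref{limflux} becomes
\[
\int_\Omega u_k\,df=\int_\Omega\sigma\cdot\nabla u_k\,dx
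+\int_{S\cap\Omega}j\,\bd_\tau u_k\,d\HH+o(1),
\]
and Young's inequality yields
\[
\EEbar(\mu)=\lim_kE^*_f(\tilde\mu,u_k)
\ge-\frac12\int_\Omega|\sigma|^2\,dx
-\frac1{2m}\int_{S\cap\Omega}\frac{j^2}{g(\theta)}\,d\HH .
\]
The claim follows from \eqref{key} and \eqref{limcost}.
\end{proof}

\begin{proposition}\label{recovery}
For every $\mu\in\ML$ there exist $S_n\in\AL$, converging to $S$ in the
Hausdorff distance, such that $\HH_{S_n}\to\mu$ and
$\liminf_n\EE(S_n)\ge\EEbar(\mu)$.
\end{proposition}

\begin{proof}
Take the arcs of Subsection~\ref{networks}, remove from each of them
$\bd\Omega$ and the previous arcs, and subdivide what is left. In this way we
write $S\cap\Omega$, up to a null set, as a countable union of compact simple
arcs $\Gamma_i\subset\Omega$ with null pairwise intersections. We choose $\tau$
so that it orients each $\Gamma_i$.

For every $n$ we cut each $\Gamma_i$ with $i\le n$ into finitely many subarcs
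$\gamma$, shorter than both $1/n$ and $\frac12\dist(\Gamma_i,\bd\Omega)$. For
$w\in L^1(S)$ let $P_nw$ be equal on each $\gamma$ to the mean value of $w$ on
$\gamma$, and to $0$ on the rest of $S$. Then $P_nw\to w$ a.e.\ on
$S\cap\Omega$. We set
\[
\eta_n:=1+1/n,\qquad t_n:=1+P_n(\theta-1)/\eta_n .
\]

\emph{Step 1. Adding parallel strands.}
On a given $\gamma$ write $t_n=k+s$ with $k$ integer and $0\le s<1$. Split
$\gamma$ into two arcs of lengths $(1-s)\HH(\gamma)$ and $s\HH(\gamma)$, the
second being omitted if $s=0$. Assign to them the integers $k$ and $k+1$
respectively. If $N_\beta$ is the integer assigned to the arc $\beta$, then
\begin{equation}\label{split}
\sum_{\beta\subset\gamma}N_\beta\,\HH(\beta)=t_n\HH(\gamma),\qquad
\sum_{\beta\subset\gamma}\frac{\HH(\beta)}{N_\beta}=r(t_n)\,\HH(\gamma).
\end{equation}
We join the endpoints $p,q$ of each $\beta$ by $N_\beta-1$ new strands of the
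form $[p,z]\cup[z,q]$, each of length $\eta_n\HH(\beta)$. They lie in $\Omega$.
The vertex $z$ ranges over an ellipse with foci $p$ and $q$, and all but
countably many choices give a simple arc that meets a given set of finite
length in a null set. Choosing the strands one at a time, we can therefore make
all overlaps null.

Let $S_n'$ be the union of $S$ and all the strands. By \eqref{split}, the
strands attached to $\gamma$ have total length $\int_\gamma(\theta-1)\,d\HH$,
and they lie within distance $3/n$ of every point of $\gamma$. Hence
\[
\HH_{S_n'}\to\mu':=\HH_S+(\theta-1)\HH_{S\cap\Omega},
\qquad\HH(S_n')\le\mu'(\Ob).
\]

\emph{Step 2. Adding the remaining mass.}
Here we argue as in \cite[Lemma 3.3]{abgo}. The positive measure $\mu-\mu'$ is a
limit of measures with the same mass, the $n$-th being a finite sum of terms
$a\delta_x$ with $x\in S$ and $a\le1/n$ (points may be repeated). We replace
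each term by a segment of length $a$ issuing from $x$. Since $\Omega$ satisfies
a uniform cone condition, for large $n$ these segments can be chosen in $\Ob$
and with null overlaps. Adding them to $S_n'$ we obtain $S_n\in\AL$ with
$\HH_{S_n}\to\mu$.

\smallskip
\emph{Step 3. Estimate of the energy.}
We may assume that $\EEbar(\mu)$ is finite. Let $(\sigma,j\tau)$ be the optimal
flux of $g(\theta)\HH_S$, and let $j_n:=P_nj$. We define a tangent field $J_n$
on $S_n$ as follows. On each strand attached to $\beta$, oriented like $\beta$,
its intensity is the constant value of $j_n/N_\beta$ on $\beta$. On $\beta$ its
intensity is $j-j_n+j_n/N_\beta$. On the rest of $S$ it equals $j\tau$, and on
the segments of Step~2 it vanishes.

The field $J_n$ differs from $j\tau$ by constant circulations along closed
paths, so $(\sigma,J_n)$ is a flux on $S_n$. By the triangle inequality and
\eqref{split},
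\[
\|J_n\|_{L^2(S_n)}\le\|j-j_n\|_{L^2(S)}
+\Big(\eta_n\int_Sj_n^2\,r(t_n)\,d\HH\Big)^{1/2}.
\]
By Lemma~\ref{duality}, $j$ is bounded and vanishes on $S\cap\bd\Omega$. By
dominated convergence the right-hand side thus tends to
$(\int_Sj^2r(\theta)\,d\HH)^{1/2}$. Hence
\[
\liminf_n\EE(S_n)\ge-\limsup_n\CC(\sigma,J_n;1)
\ge-\CC(\sigma,j\tau;g(\theta))=\EEbar(\mu).\qedhere
\]
\end{proof}

The next lemma serves only to move the networks away from $\bd\Omega$. It uses
the Courant--Lebesgue lemma: given $u\in C^\infty_c(\R^2)$, $x\in\R^2$ and
$0<\eps<1$, there is $s\in(\eps,\sqrt\eps)$ such that
\begin{equation}\label{courant}
\osc_{\bd B(x,s)}u\le C\,\|\nabla u\|_2\,|\log\eps|^{-1/2}.
\end{equation}

\begin{lemma}\label{interior}
Let $f\in L^p(\Omega)$ with $p>1$, and let $S\in\AL$. Then there exist
$S_n\in\AL$ contained in $\Omega$ such that $\HH_{S_n}\to\HH_S$ and
$\liminf_n\EE(S_n)\ge\EE(S)$.
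\end{lemma}

\begin{proof}
We may assume that $S$ is not a point. By a diagonal argument it suffices to
shorten $S$ (Step~1), and to prove the claim when $\HH(S)<L$ (Step~2). In both
steps, once $S_n$ is defined, we take $u_n\in C^\infty_c(\Omega)$ with
$E_f(\HH_{S_n},u_n)\le\EE(S_n)+1/n$. Since $H^1_0(\Omega)$ embeds compactly in
$L^{p'}(\Omega)$, the norms of $\nabla u_n$ in $L^2(\Omega)$ and $L^2(S_n)$ are
bounded.

\smallskip
\emph{Step 1. There are networks $S_n\subset S$, strictly shorter than $S$, with
$\HH(S\setminus S_n)\to0$ and $\liminf_n\EE(S_n)\ge\EE(S)$.}
Fix $o\in S$ and let $l(x)$ be the length of a shortest path in $S$ from $o$ to
$x$. The function $l$ is bounded and lower semicontinuous. Choose $x_n\in S$
with $l(x_n)>\sup l-\frac1{2n}$. For large $n$, let $S_n$ be the closure of the
union of all shortest paths from $o$ to the points of
$S\setminus B(x_n,\frac1n)$. At every point of such a path that lies in
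$B(x_n,\frac1{2n})$ we have $l\le\sup l-\frac1{2n}$, and therefore
$x_n\notin S_n$. So $S\setminus S_n$ is a nonempty relatively open subset of $S$,
hence of positive length, and it is contained in $B(x_n,\frac1n)$.

By \eqref{courant} there are discs $B_n\supset B(x_n,\frac1n)$, with radii
tending to $0$, such that the length of the interval $u_n(\bd B_n)$ tends to
$0$. Take smooth functions $T_n$ with $T_n(0)=0$, $0\le T_n'\le1$, $T_n'=0$ near
this interval, and $\sup_t|T_n(t)-t|\to0$. Then $T_n(u_n)$ is constant near
$\bd B_n$. Let $v_n$ be equal to this constant in $B_n$ and to $T_n(u_n)$
elsewhere.

If $n$ is large and $\overline{B_n}\not\subset\Omega$, then $\bd B_n$ meets
$\bd\Omega$ and the constant is $0$. Thus $v_n\in C^\infty_c(\Omega)$ in all
cases. Moreover $|\nabla v_n|\le|\nabla u_n|$, and $\nabla v_n=0$ on
$S\setminus S_n$. Finally $v_n-u_n$ tends to $0$ in measure and is bounded in
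$H^1_0(\Omega)$, so it tends to $0$ in $L^{p'}$. Hence
$\EE(S)\le E_f(\HH_S,v_n)\le\EE(S_n)+o(1)$.

\smallskip
\emph{Step 2. The case $0<\HH(S)<L$.}
Gluing the inward directions of finitely many boundary charts, we get a field
$X\in C^\infty_c(\R^2;\R^2)$ such that, for large $n$, the diffeomorphism
$\Phi_n:=\mathrm{id}+X/n$ maps $\Ob$ into $\Omega$. For large $n$ the sets
$S_n:=\Phi_n(S)$ belong to $\AL$, and $\HH_{S_n}\to\HH_S$.

Let $v_n:=u_n\circ\Phi_n$. We pass to a subsequence that realizes
$\liminf_n\EE(S_n)$ and along which $u_n$, and hence $v_n$, converges to some
$v\in H^1_0(\Omega)$ in every $L^q(\Omega)$, $q<\infty$. Since
$\Phi_n\to\mathrm{id}$ in $C^1$,
\[
E_f(\HH_S,v_n)\le\EE(S_n)+o(1).
\]
It remains to correct $v_n$ near $\bd\Omega$.

Fix $\eps>0$ and write $d:=\dist(\cdot,\bd\Omega)$. Let $\delta$ be small, $n$
large, $x\in S$ with $d(x)<\delta$, and $y:=\Phi_n(x)$. Every circle
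$\bd B(y,s)$ with $2\delta<s<\sqrt{2\delta}$ meets $\bd\Omega$, and is joined to
$y$ by an arc of $S_n\cap\overline{B(y,s)}$. Using \eqref{courant}, and the
Cauchy--Schwarz inequality on this arc, we get
\[
|v_n(x)|=|u_n(y)|\le C|\log\delta|^{-1/2}
+C\sup_{z}\HH\big(S\cap B(z,3\sqrt\delta)\big)^{1/2}.
\]
Since $\HH_S$ has no atoms, we can fix $\delta$ so that the right-hand side is
less than $\eps$.

Take a smooth $T$ with $T=0$ on $[-\eps,\eps]$, $0\le T'\le1$ and
$|T(t)-t|\le2\eps$. By Hardy's inequality there is
$\zeta\in C^\infty_c(\Omega;[0,1])$, equal to $1$ where $d\ge\delta/2$, with
$\|v\nabla\zeta\|_2+\|(1-\zeta)v\|_{p'}\le\eps$. The functions
$w_n:=\zeta\,T(v_n)\in C^\infty_c(\Omega)$ satisfy
$|\nabla w_n|\le|\nabla v_n|$ on $S$ and, with norms taken on $\Omega$,
\[
\|\nabla w_n\|_2\le\|\nabla v_n\|_2+\eps+o(1),\qquad
\|w_n-v_n\|_{p'}\le C\eps+o(1).
\]
Therefore $\EE(S)\le E_f(\HH_S,w_n)\le\EE(S_n)+C\eps+o(1)$, and $\eps$ is
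arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threlax}]
Statements (i) and (ii) follow from Propositions~\ref{upper} and
\ref{recovery}. If $S\subset\Omega$, the sets in Proposition~\ref{recovery} lie
in $\Omega$ for large $n$. If $f\in L^p(\Omega)$, we apply
Lemma~\ref{interior} to each of them, take a diagonal sequence, and use (i).
\end{proof}

We turn to the structure of maximizers. The link between the membrane and the
network enters through the following observation.

\begin{lemma}\label{closable}
Let $\theta_1\HH_S$ and $\theta_2\HH_S$ be measures in $\ML$ with the same
optimal flux $(\sigma,J)$. Then $J=0$ a.e.\ on $\{\theta_1\ne\theta_2\}$.
\end{lemma}

\begin{proof}
Subtracting the two sequences given by Lemma~\ref{duality}(i), we obtain
$u_k\in C^\infty_c(\Omega)$ such that $u_k\to0$ in $H^1(\R^2)$ and
\[
\nt u_k\to\xi:=\frac Jm\Big(\frac1{\theta_1}-\frac1{\theta_2}\Big)
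\quad\text{in }L^2(S).
\]
By the trace theorem on curves of class $C^1$, a subsequence of $u_k$ tends to
$0$ a.e.\ on $S$. Let $\Gamma\subset S$ be a simple rectifiable arc. For a.e.\
$p,q\in\Gamma$, the line integral of $\xi$ along $\Gamma$ from $p$ to $q$ equals
$\lim_k(u_k(q)-u_k(p))=0$. Hence $\xi=0$ a.e.\ on $\Gamma$, and therefore a.e.\
on $S$.
\end{proof}

\begin{proposition}\label{structure}
Let $G$ be either $g$ or the identity, and let $\mu=\theta\HH_S+\mu^s$ maximize
the functional $\mu\mapsto\EE(G(\theta)\HH_S)$ on $\ML$. Then $\mu^s=0$,
$\mu(\Ob)=L$ and $\theta\in L^\infty(S)$. If $G=g$, then $\theta$ is an integer
a.e.
\end{proposition}

\begin{proof}
The maximum is at least $V(L)$, hence finite. Let $(\sigma,J)$ be the optimal
flux of $G(\theta)\HH_S$, and let $R:=1/G$. For every $\theta'\ge1$ with
$\int_S\theta'\,d\HH\le L$, maximality and Lemma~\ref{duality} give
\begin{equation}\label{compare}
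\CC(\sigma,J;G(\theta))\le-\EE\big(G(\theta')\HH_S\big)
\le\CC(\sigma,J;G(\theta')).
\end{equation}
In particular $\theta$ minimizes $\int_S|J|^2R(\theta')\,d\HH$ among such
$\theta'$.

\smallskip
\emph{Step 1. $J\ne0$ on a set of positive length.}
Otherwise $(\sigma,0)$ is a flux on every segment $I\subset\Omega$ of length at
most $L$, and by the maximality of $\mu$ it is the optimal flux of $\HH_I$. By
Lemma~\ref{duality}(i), $\sigma=\nabla u$ for some $u\in H^1_0(\Omega)$ whose
trace on every such $I$ is constant. Using horizontal and vertical segments we
get $\nabla u=0$. Then \eqref{flux} gives $f=0$, which is excluded.

\smallskip
\emph{Step 2. $\int_S\theta\,d\HH=L$, and hence $\mu^s=0$.}
Otherwise $\theta'=\theta+\eps$ is admissible for small $\eps>0$. By Step~1 this
contradicts \eqref{compare}, because $R$ is strictly decreasing.

\smallskip
\emph{Step 3. $\theta$ is essentially bounded.}
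By Step~1 there are $c,M>0$ and a set $A\subset S$ of positive length on which
$\theta\le M$ and $|J|^2(R(\theta)-R(\theta+1))\ge c$. Suppose that $\theta$ is
not essentially bounded. Since $|J|\le\|f\|$ and $R$ tends to $0$ at infinity,
there is a set $B$ of positive length on which $\theta>M+1$ and
$|J|^2(R(\theta-1)-R(\theta))<c$. Passing to subsets, we may assume
$\HH(A)=\HH(B)>0$. Then $\theta'=\theta+1_A-1_B$ contradicts \eqref{compare}.

\smallskip
\emph{Step 4. If $G=g$, then $\theta$ is an integer a.e.}
Otherwise there are an integer $k\ge1$, a number $\eps>0$, and disjoint sets
$A,B$ with the same positive length, on which $k+\eps\le\theta\le k+1-\eps$. Let
\[
\theta_\pm:=\theta\pm\eps(1_A-1_B).
\]
Since $r$ is affine on $[k,k+1]$, the cost $\CC(\sigma,J;g(\theta))$ is the
average of the two costs $\CC(\sigma,J;g(\theta_\pm))$. Hence equality holds
throughout \eqref{compare} for $\theta'=\theta_\pm$. This means that
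$(\sigma,J)$ is also the optimal flux of $g(\theta_+)\HH_S$, and
Lemma~\ref{closable} gives $J=0$ a.e.\ on $A$. But then equality holds in
\eqref{compare} for $\theta'=\theta-\eps1_A$ too. Thus $\theta'\HH_S$ is a
maximizer with mass less than $L$, against Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}]
Theorem~\ref{threlax}(ii) gives $\EEbar\le V(L)$ on $\ML$. By the compactness of
$\ML$ there exist measures satisfying (a), and by Theorem~\ref{threlax}(i) they
satisfy $\EEbar(\mu)\ge V(L)$. Hence $\max\EEbar=V(L)$, and (a) implies (b). The
converse follows from Theorem~\ref{threlax}(ii).

By Proposition~\ref{structure}, every measure satisfying (b) belongs to $\NL$
and has mass $L$ and bounded multiplicity. Since $\EEbar=\EE$ on $\NL$, the
maximum in \eqref{integer} exists and equals $V(L)$, and (b) is equivalent to
(c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propreal}]
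In view of \eqref{tangential}, the first claim is Proposition~\ref{structure}
with $G$ the identity. Since $g(t)\ge\frac89t$, every flux satisfies
$\CC(\sigma,J;g(\theta))\le\frac98\CC(\sigma,J;\theta)$. Thus
$\frac98\EE\le\EEbar\le\EE$ on $\ML$. Both \eqref{ratio} and the last claim now
follow from the formulas for $V(L)$ in Theorem~\ref{thmain}.
\end{proof}

\section{The Lavrentiev gap for the uniformly loaded disc}\label{sdisc}

In this section $\Omega$ is the unit disc and $f=1$. We use polar coordinates
$(\rho,\varphi)$, with unit vectors $e_\rho$ and $e_\varphi$, and we set
\[
d(x):=(1-|x|)^+,\qquad W:=\int_\Omega d\,dx=\int_0^1\pi\rho^2\,d\rho=\frac\pi3 .
\]
The positive constants $c$ and $C$ depend only on $m$.

\begin{theorem}\label{thdisc}
For all sufficiently large $L$,
\begin{gather}
-CL^{-5/3}\le V(L)+\frac{\pi^2}{18mL}\le-cL^{-5/3},\label{asyV}\\
\Big|V^*(L)+\frac{\pi^2}{18mL}\Big|\le CL^{-2}\log L .\label{asyVstar}
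\end{gather}
In particular $cL^{-5/3}\le V^*(L)-V(L)\le CL^{-5/3}$ for large $L$.
\end{theorem}

By Proposition~\ref{propreal}, for large $L$ every solution of \eqref{real} has
a multiplicity that is not an integer, hence larger than $1$, on a set of
positive length. Multiplicities larger than $1$ were observed numerically in
\cite{abgo} for some $L\le6$; the theorem makes no claim about that range.

We start with the upper bound in \eqref{asyV}. The idea is that in an efficient
network every strand carries a flux close to $W/L$, and such strands cannot
collect accurately the load of a region with area less than $W/(2L)$.

\begin{lemma}\label{quantum}
For large $L$, every $S\in\AL$ satisfies
$\EE(S)\le-\dfrac{W^2}{2mL}-cL^{-5/3}$.
\end{lemma}

\begin{proof}
Choose $\tau$ so that $\alpha:=\bd_\tau d\ge0$ a.e.\ on $S$, and let
$\beta:=|\tau\cdot e_\varphi|$. Then $\alpha^2+\beta^2=1$. Set
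\[
q:=\frac WL,\quad n:=\lceil L^{1/3}\rceil,\quad a:=\frac1{2n},\quad
b:=\frac{\pi}{13n^2},\quad\eta:=\frac b{10a},
\]
so that $b\le a^2$, $ab\le q/2$ and $\eta\le1/20$.

\smallskip
\emph{Step 1. Construction of a perturbation $v$.}
Divide the annulus $\{\frac12\le\rho\le1\}$ into $26n^3$ cells of the form
$P=\{|\rho-\rho_P|\le a/2,\ |\varphi-\varphi_P|\le b/2\}$. Each has area at most
$ab\le q/2$. On $P$ consider the pyramid
\[
h:=\frac b{20}\Big(1-\max\Big\{\frac{2|\rho-\rho_P|}a,
\frac{2|\varphi-\varphi_P|}b\Big\}\Big),
\qquad\text{for which}\quad\int_Ph\,dx\ge\frac{ab^2}{120}.
\]
For $s>0$ let $A(s)$ be the area of $\{h>s\}$, and let
\[
k(s):=\sum_{x\in S\cap P,\ h(x)=s}\sign\bd_\tau h(x).
\]
For a.e.\ $s$ the number $k(s)$ is an integer, while $0\le A(s)\le q/2$. Hence
$|qk-A|\ge A$. Define $\psi$ by $\psi(0)=0$ and $\psi'=-\sign(qk-A)$, and set
$v:=\psi(h)$ on $P$. By \eqref{area} and Fubini's theorem,
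\[
q\int_{S\cap P}\bd_\tau v\,d\HH-\int_Pv\,dx
=\int_0^\infty\psi'\,(qk-A)\,ds\le-\int_0^\infty A\,ds=-\int_Ph\,dx .
\]
We do this in every cell, and set $v:=0$ outside the annulus. Since $v$ vanishes
on the boundaries of the cells, it belongs to $\Lip_0(\Omega)$, and
$\bd_\tau v=0$ at a.e.\ point of $S$ on these boundaries. As $26n^3ab=\pi$,
summing over the cells gives
\begin{equation}\label{gain}
q\int_S\bd_\tau v\,d\HH-\int_\Omega v\,dx\le-\frac{\pi b}{120}.
\end{equation}

\emph{Step 2. A pointwise estimate.}
The function $v$ is $\eta$-Lipschitz in $\rho$ and $\frac1{10}$-Lipschitz in
$\varphi$, and it vanishes for $\rho\le\frac12$. Thus $w:=\bd_\tau v$ satisfies
$|w|\le\eta+\beta/5\le\frac14$. Using $1-\alpha\le\beta^2$ we obtain, a.e.\ on
$S$,
\begin{align*}
(\alpha+w)^2&=1+2w-\beta^2-2(1-\alpha)w+w^2\\
&\le1+2w-\beta^2+\tfrac12\beta^2+2\eta^2+\tfrac2{25}\beta^2
\le1+2w+2\eta^2 .
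\end{align*}

\emph{Step 3. Conclusion.}
We apply Lemma~\ref{duality}(iii) with $\phi:=\frac qm(d+v)$. By Step~2,
\eqref{gain}, and $q\HH(S)\le W$,
\begin{align*}
\EE(S)&\le Cq^2+\frac qm\Big[\frac q2\int_S(\alpha+w)^2\,d\HH-W
-\int_\Omega v\,dx\Big]\\
&\le Cq^2+\frac qm\Big[-\frac W2+W\eta^2-\frac{\pi b}{120}\Big].
\end{align*}
Since $b\le a^2$ we have $W\eta^2\le\pi b/300$, and therefore
\[
\EE(S)\le-\frac{W^2}{2mL}+Cq^2-\frac{\pi qb}{200m}.
\]
This proves the claim, because $qb\ge cL^{-5/3}$ and $q^2\le CL^{-2}$.
\end{proof}

\subsection{Webs}
Both lower bounds come from one family of networks. Given radii
$0=\rho_0<\rho_1<\dots<\rho_K=1$ and positive integers $N_1\le\dots\le N_K$, the
associated \emph{web} $S$ consists of the circles with radii
$\rho_1,\dots,\rho_{K-1}$ and, for each $i$, of $N_i$ equally spaced radial
segments crossing the ring $\{\rho_{i-1}\le\rho\le\rho_i\}$. We consider
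multiplicities $\theta$ equal to $1$ on the circles, and to a function
$\theta_i(\rho)\ge1$ on the segments of the $i$-th ring.

\begin{lemma}\label{web}
Let $S$ be a web with $\theta\HH_S\in\ML$ and $N_i\ge c_0L\rho_i^2$ for all $i$,
where $c_0>0$. Then, with $C$ depending only on $m$ and $c_0$,
\[
-\EE(\theta\HH_S)\le\frac1{2m}\sum_{i=1}^K\int_{\rho_{i-1}}^{\rho_i}
\frac{(\pi\rho^2)^2}{N_i\,\theta_i(\rho)}\,d\rho
+\frac C{L^2}\Big(|\log\rho_1|+\sum_{i=1}^K\rho_i\Big).
\]
\end{lemma}

\begin{proof}
Given $\phi\in C^\infty_c(\Omega)$, let $M(\rho)$ be the mean value of
$\phi(\rho,\cdot)$ over all angles, and $M_i(\rho)$ its mean value over the
$N_i$ angles of the segments in the $i$-th ring. Let $s_i(\varphi)$ be the
sawtooth function with mean zero, slope $-1/(2\pi)$, and jumps $1/N_i$ at these
angles. Then $|s_i|\le1/(2N_i)$ and
$M-M_i=\int_0^{2\pi}s_i\,\bd_\varphi\phi\,d\varphi$. Integrating by parts in
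$\rho$ we get
\[
\int_\Omega\phi\,dx=\sum_{i=1}^K\int_{\rho_{i-1}}^{\rho_i}
\Big(2\pi\rho\,(M-M_i)-\pi\rho^2M_i'\Big)d\rho
+\sum_{i=1}^{K-1}\pi\rho_i^2\,(M_i-M_{i+1})(\rho_i).
\]
This says that the following pair is a flux on $S$:
\begin{itemize}
\item $\sigma:=2\pi\rho\,s_i\,e_\varphi$ in the $i$-th ring;
\item $J:=-(\pi\rho^2/N_i)\,e_\rho$ on the segments of the $i$-th ring;
\item $J:=\pi\rho_i^2(s_{i+1}-s_i)\,e_\varphi$ on the circle with radius
$\rho_i$.
\end{itemize}
The cost of the segments is the first term in the statement. On the circles
$|J|\le C/L$. In the $i$-th ring $|\sigma|\le C\rho/(L\rho_i^2)$, whence
$\int_\Omega|\sigma|^2dx\le CL^{-2}(1+|\log\rho_1|)$. Since $\rho_K=1$,
Lemma~\ref{duality} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thdisc}]
Note that $W^2/2=\pi^2/18$.

\smallskip
\emph{Step 1. Upper bounds.}
The one in \eqref{asyV} is Lemma~\ref{quantum}. For every $\mu\in\ML$,
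Lemma~\ref{duality}(iii) with $\phi=Wd/(mL)$ gives
$\EE(\mu)\le-W^2/(2mL)+CL^{-2}$.

\smallskip
\emph{Step 2. Lower bound for $V(L)$.}
Let $K:=\lceil L^{1/3}\rceil$, $\rho_i:=i/K$ and $\theta:=1$. Let $\bar w_i$ and
$w_i$ be the arithmetic and the quadratic mean of $\pi\rho^2$ on
$[\rho_{i-1},\rho_i]$. Then $w_i\ge\bar w_i\ge\pi\rho_i^2/3$ and
$w_i^2-\bar w_i^2\le(2\pi\rho_i/K)^2$, so that $w_i-\bar w_i\le C/K^2$. Hence
\[
W\le W':=\frac1K\sum_iw_i\le W+\frac C{K^2}.
\]
Set $L':=L-2\pi K-1$ and $N_i:=\lceil L'w_i/W'\rceil$. The web has length at
most $L'+1+2\pi K=L$, and $N_i\ge cL\rho_i^2$ for large $L$. By Lemma~\ref{web},
\[
-V(L)\le\frac1{2m}\sum_i\frac{w_i^2}{KN_i}+\frac{CK}{L^2}
\le\frac{(W')^2}{2mL'}+\frac{CK}{L^2}\le\frac{W^2}{2mL}+CL^{-5/3}.
\]

\emph{Step 3. Lower bound for $V^*(L)$.}
Now let $q:=W/(L-2\pi-1)$ and $\rho_i:=2^{i-K}$ for $1\le i\le K$, with $K$ chosen
so that $q\le\pi\rho_1^2<4q$. Set
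\[
N_1:=1,\qquad N_i:=4^{i-2}\ \text{ for }i\ge2,\qquad
\theta_i(\rho):=\max\Big\{1,\frac{\pi\rho^2}{qN_i}\Big\}.
\]
Then $N_i\ge cL\rho_i^2$. For $i\ge2$ we have $\pi\rho_{i-1}^2\ge qN_i$, so
$N_i\theta_i=\pi\rho^2/q$ in the $i$-th ring, while
$\pi\rho^2/q\le N_1\theta_1\le1+\pi\rho^2/q$. The circles have total length at
most $2\pi$. Hence the total mass is at most $W/q+1+2\pi=L$, and
Lemma~\ref{web} gives
\[
-V^*(L)\le\frac{qW}{2m}+\frac{C\log L}{L^2}
\le\frac{W^2}{2mL}+\frac{C\log L}{L^2}.\qedhere
\]
\end{proof}

\section{Further remarks and open questions}\label{sopen}

\begin{remark}
The constant $9/8$ in \eqref{ratio} is optimal. Take Example~\ref{example} with
$t=3/2$, and $\ell$ so small that $D:=\overline{B(A,L)}\subset\Omega$. Then
\[
V^*(L)=-\frac12\int_\Omega|\nabla u|^2\,dx-\frac m2\,t\ell .
\]
Since points have zero capacity, every $S\in\AL$ with finite energy contains
$A$, and so lies in $D$. Let $N(s)$ be the number of points of $S$ with $x_1=s$.
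Define $\psi$ by $\psi(0)=0$ and $\psi'=t\,r(N)1_{[0,\ell]}$, and fix
$\zeta\in C^\infty_c(\Omega)$ equal to $1$ near $D$. We apply
Lemma~\ref{duality}(iii) to $\zeta(x)\psi(x_1)$. Using $Nr(N)^2\le r(N)$ and
Jensen's inequality as in \eqref{corrector}, we get
\[
\EE(S)\le C-\frac m2\,t^2\int_0^\ell r(N)\,ds\le C-\frac m2\,t^2\ell\,r(t),
\]
with $C$ independent of $m$ and $S$. Since $t\,r(t)=9/8$, the ratio
$V(L)/V^*(L)$ tends to $9/8$ as $m\to\infty$.
\end{remark}

\begin{remark}
If length is penalized instead of constrained, no multiplicity is needed for a
stiff enough material: \emph{for $\Lambda\ge\|f\|^2/(4m)$ the functional
$\EE(S)-\Lambda\HH(S)$ has a maximizer among networks.}

Indeed, since $\EE\le0$, a maximizing sequence has bounded length, and we may
assume that it converges to some $\mu=\theta\HH_S+\mu^s$. By
Proposition~\ref{upper} the supremum is at most
$\EEbar(\mu)-\Lambda\int_S\theta\,d\HH$. Now use the optimal flux of
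$g(\theta)\HH_S$ as a competitor for $\HH_S$. Since $|J|\le\|f\|$ and
$1-r(t)\le(t-1)/2$ for $t\ge1$, we get
\[
\EE(S)\ge\EEbar(\mu)-\frac{\|f\|^2}{4m}\int_S(\theta-1)\,d\HH ,
\]
and so $S$ is a maximizer.
\end{remark}

\begin{problem}
The following questions remain open.

\smallskip
(a)~The load in Example~\ref{example} has atoms. We do not know whether a
solution of \eqref{integer} can have multiplicity larger than $1$ when $f$ is
bounded, or even when $f=1$. By Theorem~\ref{thmain}, problem \eqref{original}
has a solution exactly when \eqref{integer} has one with multiplicity $1$.

\smallskip
(b)~Let $f=1$. Does $V(L)<V^*(L)$ hold for large $L$ in every domain? In the
disc, does $L^{5/3}(V^*(L)-V(L))$ have a limit?
\end{problem}

\begin{thebibliography}{99}

\bibitem{abgo}
{\sc G.~Alberti, G.~Buttazzo, S.~Guarino Lo Bianco, \'E.~Oudet:}
Optimal reinforcing networks for elastic membranes.
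{\it Netw. Heterog. Media}, 14 (2019), no.~3, 589--615. arXiv:1904.01905.
Statements are numbered as in the version of May 15, 2019.

\bibitem{alot}
{\sc G.~Alberti, M.~Ottolini:}
On the structure of continua with finite length and Go{\l}\k{a}b's
semicontinuity theorem.
{\it Nonlinear Anal.}, 153 (2017), 35--55.

\bibitem{afp}
{\sc L.~Ambrosio, N.~Fusco, D.~Pallara:}
{\it Functions of bounded variation and free discontinuity problems.}
Oxford University Press, 2000.

\bibitem{beck}
{\sc M.~Beckmann:}
A continuous model of transportation.
{\it Econometrica}, 20 (1952), 643--660.

\bibitem{bdlz}
{\sc M.~Bonnivard, R.~Ducasse, A.~Lemenant, A.~Zilio:}
A field-road system with a rectifiable set. arXiv:2507.02451.

\bibitem{bobu}
{\sc G.~Bouchitt\'e, G.~Buttazzo:}
Characterization of optimal shapes and masses through Monge--Kantorovich
equation.
{\it J. Eur. Math. Soc.}, 3 (2001), 139--168.

\bibitem{bbs}
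{\sc G.~Bouchitt\'e, G.~Buttazzo, P.~Seppecher:}
Energies with respect to a measure and applications to low dimensional
structures.
{\it Calc. Var. Partial Differential Equations}, 5 (1996), no.~1, 37--54.

\bibitem{buma}
{\sc G.~Buttazzo, F.P.~Maiale:}
Optimal one-dimensional structures for the principal eigenvalue of
two-dimensional domains. arXiv:2007.05725.

\bibitem{bov}
{\sc G.~Buttazzo, \'E.~Oudet, B.~Velichkov:}
A free boundary problem arising in PDE optimization.
{\it Calc. Var. Partial Differential Equations}, 54 (2015), no.~4, 3829--3856.

\bibitem{bust}
{\sc G.~Buttazzo, E.~Stepanov:}
Optimal transportation networks as free Dirichlet regions for the
Monge--Kantorovich problem.
{\it Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 2 (2003), 631--678.

\bibitem{cdm}
{\sc A.~Chambolle, V.~Duval, J.M.~Machado:}
One-dimensional approximation of measures in Wasserstein distance.
{\it J. \'Ec. polytech. Math.}, 12 (2025), 101--145.

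\bibitem{clls}
{\sc A.~Chambolle, J.~Lamboley, A.~Lemenant, E.~Stepanov:}
Regularity for the optimal compliance problem with length penalization.
{\it SIAM J. Math. Anal.}, 49 (2017), 1166--1224.

\bibitem{falc}
{\sc K.J.~Falconer:}
{\it The geometry of fractal sets.}
Cambridge University Press, Cambridge, 1986.

\bibitem{fomu}
{\sc I.~Fonseca, S.~M\"uller:}
Quasi-convex integrands and lower semicontinuity in $L^1$.
{\it SIAM J. Math. Anal.}, 23 (1992), 1081--1098.

\end{thebibliography}
\end{document}
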